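\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\Rpoly}{\Rep^{\C}_{\lambda-\mathrm{poly}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of Kumar's theorem on representations of Levi subgroups and cohomology of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

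The Littlewood--Richardson numbers govern two multiplications: the tensor product of polynomial representations of $\GL_r$, and the cup product of Schubert classes in a Grassmannian of $r$-planes. The cohomology ring of the Grassmannian is therefore a quotient of the polynomial representation ring of $\GL_r$ (cf. [F, \S9.4]). Kumar [Ku2, Theorem 5] found an analogue of this quotient map for every flag variety.

{\it This note proves Kumar's theorem in full, including the topology on which it rests, by one explicit homotopy and an average over the Weyl group.}

Consider a parabolic subgroup $P$ of a connected complex reductive group $G$, with Levi subgroup $L$, and an almost faithful irreducible $G$-module $V(\lambda)$. The Springer morphism attached to $V(\lambda)$ identifies the ring of invariants $S(\frt^*)^{W_L}$ with a subring $\Rpoly(L)$ of the complexified representation ring of $L$ (cf. Sections 2 and 3). The theorem says that the Borel homomorphism $\beta:S(\frt^*)\to H^*(G/B,\C)$ then induces a surjection
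$$\xi^P_\lambda:\Rpoly(L)\to H^*(G/P,\C),$$
compatible with inclusions of parabolic subgroups (cf. Theorem \ref{main}).

The proof in [Ku2], recalled in the sequels [KR] and [KX], quotes two results: Borel's theorem [B] that $\beta$ is surjective, and the isomorphism $H^*(G/P,\C)\simeq H^*(G/B,\C)^{W_L}$. These contain the difficulty. Indeed, the surjectivity of $\xi^B_\lambda$ is equivalent to that of $\beta$. We assume neither result, and we use no lemma from [Ku2].

The shortest earlier proof of the surjectivity of $\beta$ known to us is the one Brion gives in [Br, Proposition 1], following Hsiang [Hs, Chapter III, \S1]. Let $K$ be a compact form of $G$, with maximal torus $T_o$ and torus normalizer $N$. That proof first counts Bruhat cells to see that $K/N$ is rationally acyclic. It then passes to classifying spaces. It computes $H^*(BT_o)$, uses the covering $BT_o\to BN$ and the fibration $BN\to BK$ to show that $BK$ has no odd rational cohomology, and concludes from the degeneration of the Leray spectral sequence of $BT_o\to BK$. Other treatments rely on the invariant theory of the Weyl group and its harmonic polynomials (Reeder [R]), or on the calculus of divided differences ([BGG], [D]). All of these also determine the kernel of $\beta$, which Kumar's theorem does not require.

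We keep the initial count and replace everything after it with the following observation. A simple reflection $s_\alpha$ acts on $K/T_o$, and becomes homotopic to the identity when both are composed with the projection from the circle bundle of the root $\alpha$. So the Weyl group acts trivially on cohomology modulo the ideal generated by $\beta(\frt^*)$. A class of positive degree is thus congruent to its average, which is zero, and surjectivity follows by induction on the degree. The argument needs no classifying spaces, spectral sequences, divided difference operators or structure theory of polynomial invariants. The textbook facts from topology that it uses are listed in Section 2.

Several of the ingredients are old. Lemma \ref{invariants} is classical, and the trace computation in its proof is the usual one showing that $H^*(G/B,\C)$ is the regular representation of the Weyl group (cf. [R]). The statement of Lemma \ref{reflection} is also known. It follows from the identity $s_\alpha=1-\alpha\delta_\alpha$ for push-pull operators, which Holm and Sjamaar [HS, \S1] prove by a computation in a $\mathbb{P}^1$-bundle. Averaging modulo an ideal, after showing that reflections act trivially, is a device that Chevalley [C] used for polynomials. Section 3 and the final assembly in Section 5 follow [Ku2]. Our contribution is the proof of Lemma \ref{reflection} by a homotopy, and the use of Chevalley's device directly on cohomology in Proposition \ref{borel}. We have not seen this route to surjectivity in the literature.

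\section{Notation}

Fix a connected reductive group $G$ over $\C$, a Borel subgroup $B$ and a maximal torus $T\subset B$, with character group $X(T)$ and Weyl group $W$. Gothic letters stand for Lie algebras. We identify $\frt^*$ with $X(T)\otimes_{\mathbb Z}\C$, and $S(\frt^*)$ with the polynomial functions on $\frt$.

For a standard parabolic subgroup $P\supset B$, write $L$ for its Levi subgroup containing $T$ and $\pi_P:G/B\to G/P$ for the projection. Let $W_L\subset W$ be the Weyl group of $L$, and $W^P$ the set of minimal length representatives of $W/W_L$. On any complex $W$-module, the operator
$$A_L:=\frac{1}{|W_L|}\sum_{w\in W_L}w$$
is a projection onto the $W_L$-invariants. We allow $P=L=G$.

Choose a compact form $K$ of $G$ for which $T_o:=K\cap T$ is a maximal torus of $K$, and let $N$ be the normalizer of $T_o$ in $K$. Then $G/B=K/T_o$ and $W=N/T_o$. For $w=nT_o\in W$, put
$$r_w:K/T_o\to K/T_o,\qquad kT_o\mapsto knT_o.$$
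This map has no fixed point if $w\neq 1$. The rule $wx:=r_w^*x$ makes $W$ act by graded algebra automorphisms on
$$H:=H^*(G/B,\C).$$

We use three standard facts.

\begin{itemize}
\item[(F1)] {\it Bruhat decomposition} (cf. [Ku1, Chapters VII and XI]). The variety $G/P$ is the disjoint union of the complex affine cells $BwP/P$, $w\in W^P$, and the fundamental classes of their closures form a basis of its homology. For $w\in W^P$, the map $\pi_P$ sends $BwB/B$ isomorphically onto $BwP/P$. In particular, $H$ lives in even degrees, $H^0=\C$ and $\dim H=|W|$.

\item[(F2)] {\it Lefschetz fixed point theorem} (cf. [Ha, \S2.C]). If a continuous self-map of a compact manifold has no fixed point, then the alternating sum of its traces on the complex cohomology groups is zero.

\item[(F3)] {\it Gysin sequence} (cf. [MS, \S\S12 and 14]). If $q:E\to M$ is the unit circle bundle of a Hermitian line bundle $\cl$ on a manifold $M$, then the kernel of $q^*:H^*(M,\C)\to H^*(E,\C)$ is $c_1(\cl)\,H^*(M,\C)$.
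\end{itemize}

Finally, let $\Rep^\C(L)$ be the complexified representation ring of $L$. Restriction of characters to $T$ gives an identification
\begin{equation}\label{char}
\Rep^\C(L)=\C[T]^{W_L}.
\end{equation}
Indeed, the $W_L$-orbit sums of the $L$-dominant weights form a basis of the right side, and by highest weight theory the irreducible characters are unitriangular in this basis.

\section{Springer Morphism}

Let $\rho_\lambda:G\to\GL(V(\lambda))$ be the irreducible representation of highest weight $\lambda$. Assume that it is {\it almost faithful}, i.e., that its kernel is finite. Then $d\rho_\lambda$ embeds $\frg$ in $\End(V(\lambda))$. The elements of $\frk$ are skew-Hermitian for a $K$-invariant inner product, so the form $\tr(XY)$ is real and negative definite on $\frk$. It is therefore nondegenerate on $\frg=\frk\otimes_{\mathbb R}\C$, and $\End(V(\lambda))=\frg\oplus\frg^\perp$ as $G$-modules. Let $\pr$ be the projection onto $\frg$.

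\begin{definition}
The {\it Springer morphism} (cf. [BR, \S9]) is the map $\theta_\lambda:=\pr\circ\rho_\lambda:G\to\frg$. It is regular and commutes with conjugation by $G$.
\end{definition}

\begin{lemma}\label{springer}
We have $\theta_\lambda(T)\subset\frt$, and the algebra homomorphism
$$\theta_\lambda^*:S(\frt^*)\to\C[T],\qquad f\mapsto f\circ\theta_\lambda|_T,$$
is $W$-equivariant and injective.
\end{lemma}

\begin{proof}
Conjugating by $T$ shows that $\theta_\lambda(T)\subset\frg^T=\frt$, and conjugating by $N$ gives the equivariance. The derivative of $\theta_\lambda|_T$ at $1$ is the identity of $\frt$. Hence $\theta_\lambda(T)$ contains a nonempty open subset of $\frt$, and a polynomial vanishing on it is zero.
\end{proof}

\begin{definition}[{[Ku2]}]
Using \eqref{char}, the ring of {\it $\lambda$-polynomial characters} of $L$ is
$$\Rpoly(L):=\theta_\lambda^*\bigl(S(\frt^*)^{W_L}\bigr)\subset\Rep^\C(L).$$
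By Lemma \ref{springer}, $\theta_\lambda^*$ restricts to an algebra isomorphism
$$\theta_\lambda(P)^*:S(\frt^*)^{W_L}\to\Rpoly(L).$$
\end{definition}

\section{Borel Homomorphism}

For $\mu\in X(T)$, let
$$\cl(\mu):=G\times_B\C_{\mu^{-1}}=K\times_{T_o}\C_{\mu^{-1}}$$
be the line bundle on $G/B$ associated to the character $\mu^{-1}$. The additive map $\mu\mapsto c_1(\cl(\mu))$ extends to an algebra homomorphism $\beta:S(\frt^*)\to H$, the {\it Borel homomorphism}. For $w=nT_o$, the formula $[k,z]\mapsto[kn,z]$ defines a bundle isomorphism $\cl(w\mu)\to\cl(\mu)$ covering $r_w$. Thus $\beta$ is $W$-equivariant.

\begin{lemma}\label{invariants}
The map $\pi_P^*$ is an isomorphism of $H^*(G/P,\C)$ onto $H^{W_L}$. In particular, taking $P=G$, we have $H^W=H^0$.
\end{lemma}

\begin{proof}
By (F1), $\pi_P$ is surjective on homology, so $\pi_P^*$ is injective. If $w=nT_o\in W_L$, then $n\in P$ and $\pi_P\circ r_w=\pi_P$. Hence the image of $\pi_P^*$ lies in $H^{W_L}$. As $H$ lives in even degrees, (F2) shows that every $w\neq1$ has trace zero on $H$. Therefore
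$$\dim H^{W_L}=\tr(A_L|_H)=|W|/|W_L|=\dim H^*(G/P,\C),$$
and the image is all of $H^{W_L}$.
\end{proof}

\begin{lemma}\label{reflection}
For any simple root $\alpha$, with reflection $s_\alpha$, and any $x\in H$,
$$x-s_\alpha x\in\beta(\alpha)H.$$
\end{lemma}

\begin{proof}
Let $Z$ be the kernel of the surjection $\alpha:T_o\to S^1$. The map $kZ\mapsto[k,1]$ identifies the projection $q:K/Z\to K/T_o$ with the unit circle bundle of $\cl(\alpha)$. So $\ker q^*=\beta(\alpha)H$ by (F3).

Let $K_\alpha$ be the image of the root homomorphism $\SU(2)\to K$ attached to $\alpha$. This group is connected and contains a representative $n$ of $s_\alpha$. It commutes with $Z$, because $Z$ acts trivially on the root spaces $\frg_{\pm\alpha}$, which generate its complexified Lie algebra. Choose a path $(n_u)_{0\le u\le1}$ in $K_\alpha$ from $1$ to $n$. Then
$$K/Z\to K/T_o,\qquad kZ\mapsto kn_uT_o,$$
is a well defined homotopy from $q$ to $r_{s_\alpha}\circ q$. Hence $q^*(x-s_\alpha x)=0$.
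\end{proof}

\begin{example}
For $K=\SU(2)$, the space $K/T_o$ is the $2$-sphere, $r_{s_\alpha}$ is the antipodal map and $K/Z$ is the unit tangent bundle. The homotopy just says that a point equipped with a direction can travel to its antipode along a great circle.
\end{example}

\begin{proposition}[Borel]\label{borel}
The homomorphism $\beta$ is surjective.
\end{proposition}

\begin{proof}
Let $I$ be the ideal of $H$ generated by $\beta(\frt^*)\subset H^2$. It is $W$-stable. By Lemma \ref{reflection}, the simple reflections act trivially on $H/I$, and hence so does $W$. Thus $x\equiv A_Gx \pmod I$ for every $x\in H$. If $x$ is homogeneous of positive degree, then $A_Gx=0$ by Lemma \ref{invariants}, so $x\in I$. In other words,
$$H^{2d}=\beta(\frt^*)\cdot H^{2d-2}\qquad\text{for all } d\geq1.$$
The proposition follows by induction on $d$, starting from $H^0=\C$.
\end{proof}

\section{Main Result}

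Since $\beta$ is equivariant, it maps $S(\frt^*)^{W_L}$ into $H^{W_L}$. By Lemma \ref{invariants}, there is a unique algebra homomorphism
$$\beta^P:S(\frt^*)^{W_L}\to H^*(G/P,\C)$$
such that $\pi_P^*\beta^P(f)=\beta(f)$ for all $f\in S(\frt^*)^{W_L}$.

\begin{theorem}[{Kumar [Ku2, Theorem 5]}]\label{main}
For every almost faithful irreducible $G$-module $V(\lambda)$ and every standard parabolic subgroup $P$, the map
$$\xi_\lambda^P:=\beta^P\circ(\theta_\lambda(P)^*)^{-1}:\Rpoly(L)\to H^*(G/P,\C)$$
is a surjective homomorphism of $\C$-algebras.

Suppose further that $Q\supset P$ is a parabolic subgroup, with Levi subgroup $R\supset L$, and let $\pi:G/P\to G/Q$ be the projection. Then restriction of representations from $R$ to $L$ defines a map $\gamma$ that makes the following square commute:
\[
\xymatrix{
\Rpoly(R)\ar[d]_{\gamma}\ar[r]^{\xi_\lambda^Q} & H^*(G/Q,\C)\ar[d]^{\pi^*}\\
\Rpoly(L)\ar[r]^{\xi_\lambda^P} & H^*(G/P,\C).
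}
\]
\end{theorem}

\begin{proof}
The map $\xi^P_\lambda$ is a composite of algebra homomorphisms, and it satisfies
\begin{equation}\label{xi}
\pi_P^*\,\xi^P_\lambda(\theta_\lambda^*f)=\beta(f)\qquad\text{for } f\in S(\frt^*)^{W_L}.
\end{equation}
Let $y\in H^*(G/P,\C)$. By Proposition \ref{borel}, $\pi_P^*y=\beta(f)$ for some $f\in S(\frt^*)$. As $\pi_P^*y$ is $W_L$-invariant, we have $\beta(A_Lf)=A_L\pi_P^*y=\pi_P^*y$. By \eqref{xi} and the injectivity of $\pi_P^*$, it follows that $y=\xi^P_\lambda(\theta_\lambda^*A_Lf)$. So $\xi^P_\lambda$ is surjective.

Next, let $\chi=\theta_\lambda^*f\in\Rpoly(R)$, where $f\in S(\frt^*)^{W_R}\subset S(\frt^*)^{W_L}$. Restriction to $L$ does not change the values of a character on $T$, so $\gamma(\chi)=\theta_\lambda^*f$ lies in $\Rpoly(L)$. Since $\pi\circ\pi_P=\pi_Q$, the identity \eqref{xi} for $Q$ and for $P$ gives
$$\pi_P^*\,\pi^*\xi^Q_\lambda(\chi)=\beta(f)=\pi_P^*\,\xi^P_\lambda(\gamma(\chi)).$$
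Cancelling the injective map $\pi_P^*$ shows that the square commutes.
\end{proof}

\end{document}
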